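\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fj}{\mathfrak j}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\bO}{\mathbb O}
\newcommand{\hM}{\widehat{\mathcal M}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

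\title[Apparent singularities at every irreducible connection]{Description of isomonodromic deformations by apparent singularities at every irreducible $G$-connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study generalized isomonodromic deformations of irreducible meromorphic $G$-connections on curves, for any semisimple group $G$ of adjoint type, any genus and any formal types. We show that every point of the moduli space lies in an \'etale chart whose Darboux coordinates are apparent singularities and their dual parameters. In these charts we give an exact formula for the isomonodromy $2$-form and obtain commuting Hamiltonian systems.
\end{abstract}

\maketitle

\section{Introduction}

The equations of Schlesinger and of Jimbo--Miwa--Ueno \cite{JMU} define a flat symplectic connection on a family of moduli spaces of meromorphic connections \cite{Bo}. This connection is encoded in the \emph{isomonodromy $2$-form} on the total space. The form is symplectic on each fiber, and its kernel consists of the isomonodromic directions. To obtain Hamiltonian systems, one looks for coordinates in which it equals $\sum dp_j\wedge dq_j+\sum dH_l\wedge dt_l$.

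The classical coordinates are the apparent singularities of a scalar equation attached to the connection. In the Fuchsian case they were studied by Iwasaki \cite{Iw} in rank two on any curve, and by Dubrovin--Mazzocco \cite{DM} in any rank on $\mathbb P^1$. Our starting point is the main theorem of Komyo \cite{Ko}. Using the normal form of Diarra--Loray \cite{DL} and a formula of Krichever \cite{Kr}, Komyo computed the isomonodromy $2$-form for rank two connections on $\mathbb P^1$ with generic unramified or ramified poles. That formula holds modulo a $2$-form in the deformation parameters, and the ramified poles do not move. Explicit rank two Hamiltonians were later obtained in \cite{MOA} and \cite{MA}. On a fixed curve of higher genus, the symplectic structure is treated in \cite{KLSS} for rank two and in \cite{DDX} for holomorphic connections of any rank; see also \cite{SoV}.

These coordinates are subject to two restrictions. First, they exist only on a dense open set. They break down when apparent singularities collide or reach a pole, or when the type of the bundle jumps. Such degenerations are analyzed in rank two in \cite{KS} and \cite{DFT}. Second, they come from cyclic vectors of vector bundles. For a general group the substitute for a cyclic vector is an oper structure, whose existence is a theorem of Arinkin \cite{Ar}. An oper structure has to satisfy nonlinear differential equations, so it need not deform along with the connection. We remove both restrictions.

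\subsection{Deformation parameters}

Let $G$ be a complex semisimple group of adjoint type and rank $r$. Fix opposite Borel subgroups $B=TN$ and $B_-=TN_-$, and a nondegenerate invariant symmetric form $(\ ,\ )$ on $\fg$.

Let $C\to\cT$ be a family of smooth connected projective curves over a smooth connected variety with \'etale coordinates $t_l$. Let $S$ be a finite set of disjoint sections. We fix a function $x$ on $C\setminus S$ which is an \'etale coordinate on each fiber. Along each $a\in S$ we fix a local coordinate $z$ such that
\[
x=x_a(t)+z^{k_a},\qquad k_a\in\mathbb Z\setminus\{0\},\qquad x_a=0\ \text{ if }k_a<0 .
\]
\'Etale locally on $\cT$, such a function exists for every family of pointed curves: take a general map to $\mathbb P^1$ and add its poles and ramification points to $S$.

To each $a\in S$ we attach an integer $e\ge1$, an element $\gamma\in G$ with $\gamma^e=1$, and a \emph{model}
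\[
A_a=dQ+R\,\frac{d\zeta}{\zeta},\qquad z=\zeta^e,\qquad Q=Q_a=\sum_{k\ge1}Q_k(t)\zeta^{-k}\in\ft[\zeta^{-1}],
\]
where $R\in\fg$ is constant. Put $\xi=\exp(2\pi i/e)$ and $\res_a=\frac1e\res_{\zeta=0}$. We assume the following.
\begin{itemize}
\item[(F1)] $[Q,R]=0$ and $A_a(\xi\zeta)=\Ad_\gamma A_a(\zeta)$.
\item[(F2)] The $\mathbb Q$-span of the eigenvalues of $\ad R$ does not contain $1$.
\item[(F3)] For each root $\alpha$, the pole order $m_\alpha\ge0$ of $\alpha(Q)$ is independent of $t$.
\end{itemize}
By (F1) the model descends to $\C((z))$. Every formal connection has a model satisfying (F1) and (F2); see Section \ref{ss:formal}. Condition (F3) is the usual admissibility of the deformation. The \emph{trivial data} $e=1$, $A_a=0$ are allowed, and adding a point with trivial data does not change the moduli problem.

\subsection{The symplectic fibration}

A connection is \emph{irreducible} if it preserves no rational reduction to a proper parabolic subgroup. Let $\hM\to\cT$ be the stack of irreducible $G$-connections which are regular outside $S$ and formally isomorphic to the model at each $a\in S$. In families, the isomorphism is required to exist \'etale locally on the base. This is a smooth Deligne--Mumford stack with symplectic fibers, whose dimension we denote by $2n$.

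As in \cite{Ko}, a deformation $\delta A$ of a connection matrix $A$ is called isomonodromic if it is integrable, that is, if $\delta A=d\Upsilon+[A,\Upsilon]$ with $\Upsilon$ rational. Each $\partial/\partial t_l$ has a unique isomonodromic lift $\delta_l^{\rm IMD}$ to $\hM$. We write $\hat\omega$ for the isomonodromy $2$-form. These facts are recalled in Section \ref{ss:moduli}.

\subsection{Main results}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots. Let $(f^+,2\check\rho,f)$ be a principal $\mathfrak{sl}_2$-triple with $f=\sum f_i$, $f_i\in\fg_{-\alpha_i}$, and put $\fs=\ker\ad f^+$. An \emph{oper frame} is a rational trivialization in which
\begin{equation}\label{eq:normal}
\nabla=d+(f+v)\,dx,\qquad v\text{ with values in }\fs .
\end{equation}
Its singular points outside $S$ are its \emph{apparent singularities}. Put $V=(f,v)$. For $G=\mathrm{PGL}_2$ with the trace form, \eqref{eq:normal} is the equation $y''=Vy$.

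At $a\in S$, a formal $N$-valued gauge transformation takes \eqref{eq:normal} to $d+f\,dx+u_a$, where $u_a=dQ_a+O(d\zeta/\zeta)$ has values in $\ft$ (Lemma \ref{lem:miura}). We use the same letter $q_j$ for an apparent singularity and for its $x$-coordinate. We put
\begin{equation}\label{eq:pH}
p_j=\res_{q_j}V\,dx,\qquad
H_l=\sum_{a\in S}\left(\frac{\partial x_a}{\partial t_l}\,\res_aV\,dx-\res_a\Big(\frac{\partial Q_a}{\partial t_l},u_a\Big)\right),
\end{equation}
where $Q_a$ is differentiated at fixed $\zeta$.

\begin{Thm}\label{thm:main}
Every point of $\hM$ has an \'etale neighborhood $Y$ over which the universal connection has an oper frame with the following properties.
\begin{enumerate}
\item Outside $S$, the frame is singular only along finitely many disjoint sections. Of these, $q_1,\dots,q_n$ are simple apparent singularities, and the others have constant $x$-coordinate.
\item The functions $q_j,p_j,t_l$ are \'etale coordinates on $Y$.
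\item The functions $H_l$ are regular on $Y$, and
\[
\hat\omega=\sum_{j=1}^ndp_j\wedge dq_j+\sum_ldH_l\wedge dt_l .
\]
\end{enumerate}
\end{Thm}

It follows that the $\delta^{\rm IMD}_l$ are commuting Hamiltonian systems in these charts (Corollary \ref{cor:ham}). The formula in (3) is valid for any family of oper frames (Theorem \ref{thm:form}). For the normal form of Diarra--Loray it gives a version of Komyo's theorem with no undetermined term and with all poles moving.

The main content of Theorem \ref{thm:main} is the existence of a chart at an arbitrary point. The theorem becomes false if the constant apparent singularities are forbidden, or if ``\'etale'' is replaced by ``Zariski'' (Section \ref{s:ex}). We give no bound for the number of constant singularities.

The proof removes the obstructions to deforming an oper frame by letting new apparent singularities emerge from an auxiliary point. This is analogous to the smoothing of combs in \cite{GHS}; in rank two, compare the bubbling in \cite{DFT}. A coisotropy theorem from \cite{CG} shows that all but $n$ of the new singularities can then be held fixed. The computation of $\hat\omega$ follows the residue method of \cite{Kr,DM,Ko}, with the Miura transformation of \cite{DS,Fr} in place of diagonalization.

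Section \ref{s:normal} collects the local and global normal forms. Section \ref{s:form} computes $\hat\omega$ on a family of oper frames. Section \ref{s:charts} constructs the charts. Section \ref{s:ex} contains examples.

\section{Normal forms for meromorphic $G$-connections}\label{s:normal}

We first recall the formal theory and the deformation theory of connections. Then we turn to oper frames. The gauge action is $h\cdot A=\Ad_hA-dh\,h^{-1}$, and $\nabla w=dw+[A,w]$.

\subsection{Local formal data}\label{ss:formal}

By \cite{BV}, a formal connection takes the form $dQ+R\,d\zeta/\zeta$ with $[Q,R]=0$ after a ramification. Choose a $\mathbb Q$-linear projection $\C\to\mathbb Q$. After a further ramification, the rational part of the semisimple part of $R$ is removed by a cocharacter. This gives (F2). Under (F2), a gauge transformation between two such matrices with the same $R$ is constant, as one sees in $\operatorname{End}\fg$. So the descent datum is a constant $\gamma$, which gives (F1). For the same reason, all automorphisms of a model are constant.

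The centralizer $L$ of $Q$ is a Levi subgroup. It is independent of $t$ and normalized by $\gamma$. Every automorphism of $L$ fixes a Borel subgroup \cite[Theorem 7.2]{St}. Borel's fixed point theorem, applied to the variety of $\gamma$-stable Borel subgroups of $L$, gives one whose Lie algebra contains $R$. After a constant conjugation we may therefore assume that
\begin{equation}\label{eq:levi}
L\text{ is a standard Levi subgroup},\qquad R\in\fb_-,\qquad \gamma\text{ normalizes }B_-\cap L .
\end{equation}
We write $R_\ft$ and $A_\ft$ for the $\ft$-components of $R$ and $A_a$.

A series is called \emph{equivariant} if $\zeta\mapsto\xi\zeta$ acts on it as conjugation by $\gamma$. Let $\cP$ be the group of equivariant elements of $G(\C[[\zeta]])$, and let $\fp$ be its Lie algebra. By the residue pairing, the gauge action of $\cP$ on equivariant polar parts of bounded order is the coadjoint action of a finite-dimensional quotient. Let $\bO_a$ be the orbit of the polar part of $A_a$. Put
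\[
\fj=\{w\in\fp: w(0)=0,\ \nabla w\text{ is regular}\},\qquad J=\exp\fj .
\]

\begin{Lem}\label{lem:J}
\begin{enumerate}
\item The horizontal elements of $\fg((\zeta))$ are constant.
\item The Lie algebra $\fj$ is independent of $t$, and $\nabla$ maps it bijectively onto the regular equivariant $1$-forms.
\item For each regular equivariant $1$-form $\beta$ there is a unique $j\in J$ with $j\cdot A_a=A_a+\beta$. If $\beta\equiv0$ modulo $\zeta^m$, then $j\equiv1$ modulo $\zeta^m$.
\end{enumerate}
The same holds in families.
\end{Lem}

\begin{proof}
For $w\in\operatorname{Lie}L$ we have $\nabla(w\zeta^k)=(k+\ad R)w\,\zeta^{k-1}d\zeta$, and $k+\ad R$ is invertible for $k\ne0$. On the sum of the root spaces with a given $m_\alpha>0$, the operator $\nabla$ lowers the order by $m_\alpha+1$ and has invertible leading coefficient. This proves (1) and (2), with $\fj$ the equivariant part of $\zeta\ft[[\zeta]]\oplus\bigoplus_\alpha\zeta^{m_\alpha+1}\fg_\alpha[[\zeta]]$. For $w\in\fj$ we have
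\[
\exp(w)\cdot A_a-A_a=-\nabla w-\tfrac12[w,\nabla w]-\cdots,
\]
and the order of $w$ exceeds that of $\nabla w$. So (3) follows by successive approximation.
\end{proof}

\subsection{Infinitesimal deformations of connections}\label{ss:moduli}

Let $\mathcal C$ be the root stack of a fiber of $C$, of order $e$ at each $a$, and let $\Omega$ be its canonical bundle. By gluing in the models, we regard a connection as a pair $(E,\nabla)$ with $E$ a $G$-bundle on $\mathcal C$. By Lemma \ref{lem:J}, the condition at $a$ says that $E$ has local type $\gamma$ and that the polar part lies in $\bO_a$. The stabilizer of the polar part of $A_a$ is $J\cdot Z_L(R,\gamma)$, which is independent of $t$. Hence these pairs form an algebraic stack over $\cT$. Irreducibility is an open condition. Indeed, by the residue theorem the horizontal subbundles of $\fg_E$ have only finitely many possible degrees, and Quot schemes are proper.

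Let $\mathcal H$ be the space of rational $\fg_E$-valued $1$-forms $\eta$ which have a formal meromorphic primitive $w_b$, $\nabla w_b=\eta$, at every point $b$, modulo the forms with a rational primitive. By the residue theorem,
\begin{equation}\label{eq:pairing}
\omega(\eta_1,\eta_2)=\sum_b\res_b(w_{1,b},\eta_2)
\end{equation}
is a well-defined skew form on $\mathcal H$. The following is standard.

\begin{Prop}\label{prop:moduli}
The stack $\hM$ is Deligne--Mumford and smooth over $\cT$. Its vertical tangent space is $\mathcal H$, the form $\omega$ is nondegenerate, and
\begin{equation}\label{eq:dim}
2n=\sum_{a\in S}\dim\bO_a-2\chi(\mathcal C,\fg_E).
\end{equation}
\end{Prop}

\begin{proof}
The deformation complex is $\mathcal K=[\nabla\colon\fg_E\to\fg_E\otimes\Omega+\nabla\fg_E]$. Its Serre dual is the subcomplex $[\nabla^{-1}(\fg_E\otimes\Omega)\to\fg_E\otimes\Omega]$, and the inclusion is a quasi-isomorphism. A nonzero horizontal section of $\fg_E$ would give a horizontal parabolic reduction, by the Jacobson--Morozov theorem or from its eigenspaces. So $\mathbb H^0(\mathcal K)=0$, and $\mathbb H^2(\mathcal K)=0$ by duality. This gives the first assertion and \eqref{eq:dim}.

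On completed stalks the differential of $\mathcal K$ is surjective. By Lemma \ref{lem:J}(1), formal horizontal sections are regular. The long exact sequence comparing $\mathcal K$ with the complex of rational sections therefore gives $\mathbb H^1(\mathcal K)=\mathcal H$. Under this identification the Serre pairing is \eqref{eq:pairing}, up to sign.
\end{proof}

Consider any family of connections with the given models. Lift a tangent vector $\delta$ of the base to the curve by $\delta x=0$. In a rational frame, $\delta A$ is a rational $1$-form, and
\begin{equation}\label{eq:gauge}
\delta(h\cdot A)=\Ad_h\delta A-\nabla(\delta h\,h^{-1}).
\end{equation}
In the model frame at $a$, it has the primitive $\delta Q+R\,\delta\zeta/\zeta$. At any other point it is regular in a regular frame. So it has a class $[\delta A]\in\mathcal H$, independent of the frame. We put
\[
\hat\omega(\delta_1,\delta_2)=\omega([\delta_1A],[\delta_2A]).
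\]
This is Krichever's formula, as used in \cite{Ko}. On $\hM$, the map $\delta\mapsto[\delta A]$ is bijective on vertical vectors. Hence $\partial/\partial t_l$ has a unique lift $\delta^{\rm IMD}_l$ with $[\delta A]=0$, and these lifts span the kernel of $\hat\omega$.

\subsection{Oper frames and apparent singularities}\label{ss:oper}

Let $\fg=\bigoplus\fg_j$ be the grading by $\ad\check\rho$. Suppose that a connection matrix over a differential ring is congruent to $\sum c_if_i\,dx$ modulo $\fb$, with all $c_i$ invertible. By Drinfeld--Sokolov reduction \cite{DS,Fr}, a unique $B$-valued gauge transformation takes it to the form \eqref{eq:normal}. The entries of this transformation are differential polynomials in the entries of the matrix and the $c_i^{-1}$. So oper frames correspond bijectively to $B$-reductions of this kind. We use the following theorem.

\begin{Thm}[Arinkin {\cite[Corollary 1.1]{Ar}}]\label{thm:ar}
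Every irreducible $G$-connection over the function field of a complex curve has an oper frame.
\end{Thm}

The $B$-reduction given by an oper frame extends over $\mathcal C$. At a point $q\notin S$, in a regular frame adapted to it, the $c_i$ are regular. Define a dominant coweight $\lambda$ by $\alpha_i(\lambda)=\operatorname{ord}_qc_i$. Then $q$ is an apparent singularity exactly when $\lambda\ne0$. It is \emph{simple} if $\prod c_i$ has a simple zero. The component of $v$ in $\fg_j$ has a pole of order at most $j+1$ at $q$. The coefficients of these highest possible poles depend only on $\lambda$, and they determine it \cite[Section 2]{Fr}. Hence $\lambda$ is constant in a family in which the singularities stay disjoint.

Let $F$ be a differential ring over which \eqref{eq:normal} is defined. The first order deformations of the oper frame form the space
\[
\cU(F)=\{w\in\fg\otimes F:\nabla w\in\fs\otimes F\,dx\}.
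\]
Put $\fs_-=\ker\ad f$, so that $\fg=\fs_-\oplus[f^+,\fg]$.

\begin{Lem}\label{lem:U}
The map $\nabla\colon\fg\otimes F\to(\fg/\fs)\otimes F\,dx$ is surjective. The projection $\cU(F)\to\fs_-\otimes F$ is bijective, and its inverse is a differential operator. There is an exact sequence
\begin{equation}\label{eq:U}
0\to\cU(F)\to(\fg/\fn)\otimes F\xrightarrow{\ \nabla\ }(\fg/\fb)\otimes F\,dx\to0 .
\end{equation}
\end{Lem}

\begin{proof}
The operator $\ad f$ gives isomorphisms $[f^+,\fg]\to\fg/\fs$ and $\fn\to\fb/\fs$. It lowers the degree by one, while $\partial_x+\ad v$ does not lower the degree. So $\nabla$ gives the same isomorphisms over $F$, and their inverses are differential operators. All the assertions follow.
\end{proof}

\begin{Lem}\label{lem:rigid}
Fix an irreducible connection and a nonempty open set $U$ disjoint from $S$. A family of oper frames regular on $U$, parametrized by a smooth connected algebraic curve, is constant.
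\end{Lem}

\begin{proof}
Let $\Sigma$ be the smooth completion of the parameter curve. Since $G/B$ is complete, the $B$-reduction extends to $U\times\Sigma$ minus a finite set. On every fiber the connection matrix still has values in $\fg_{-1}\oplus\fb$. No $c_i$ vanishes identically on a fiber, since the connection would then preserve a parabolic reduction. So the oper frame is regular in codimension one on $U\times\Sigma$. As $G$ is affine, it is regular everywhere. For each point of $U$ it is a morphism from $\Sigma$ to an affine variety, and so it is constant.
\end{proof}

\subsection{The Miura form}

Relative to the model frame at $a$, an oper frame is an element $h$ with $h\cdot A_a=(f+v)\,dx$. It is defined over $\C((z))$ when $h(\xi\zeta)\gamma=h(\zeta)$. The next lemma is well known; see \cite{Fr}. It uses only that $A_a$ has values in $\fb_-$.

\begin{Lem}\label{lem:miura}
Let $\cR$ be a field or an Artinian local ring, and let $h\in G(\cR((\zeta)))$ be an oper frame of $A_a$. Then $h=b_+\tau b_-$ with $b_+\in N$, $\tau\in T$, $b_-\in N_-$, and
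\begin{equation}\label{eq:miura}
(\tau b_-)\cdot A_a=f\,dx+u_a,\qquad u_a=A_\ft-d\tau\,\tau^{-1}.
\end{equation}
Writing $u_a=\phi_x\,dx$, we have $V=\frac12(\phi_x,\phi_x)+\partial_x(\check\rho,\phi_x)$.
\end{Lem}

\begin{proof}
Over the residue field, write $h=b_+\dot wb$ with $b\in B_-$ and $w$ in the Weyl group. The matrix $(\dot wb)\cdot A_a$ lies both in $\Ad_{\dot w}\fb_-$ and in $(f+\fb)\,dx$. So $\Ad_{\dot w}\fb_-$ contains every $f_i$, and $w=1$. Since $NB_-$ is open, the factorization holds over $\cR$. Now $(\tau b_-)\cdot A_a$ lies in $\fb_-\cap(f+\fb)=f+\ft$, which gives \eqref{eq:miura}.

For a matrix $\sigma\,dx$ with $\sigma\in f+\fb$, consider $\frac12(\sigma,\sigma)+\partial_x(\check\rho,\sigma)$. An infinitesimal gauge transformation $\nu\in\fn$ changes the two terms by $-\partial_x(f,\nu)$ and $\partial_x(f,\nu)$. So the sum is $N$-invariant, and the last formula follows.
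\end{proof}

Over a ring $\cR$, we say that $h$ has \emph{constant order} if $\tau\in\zeta^\mu T(\cR[[\zeta]])$ for some cocharacter $\mu$.

\section{The isomonodromy $2$-form on a family of opers}\label{s:form}

In this section $Y$ is a smooth irreducible variety over $\cT$ carrying a family of connections, with chosen model frames along $S$. The connections need not be irreducible.

\begin{Thm}\label{thm:form}
Suppose that the family has an oper frame which is regular outside $S$ and finitely many further disjoint sections $q_j$. Then, with the definitions \eqref{eq:pH},
\[
\hat\omega=\sum_jdp_j\wedge dq_j+\sum_ldH_l\wedge dt_l .
\]
The $p_j$ are regular and the $H_l$ are rational. The $H_l$ are regular if the frame has constant order at each $a$ with $Q_a\ne0$.
\end{Thm}

\begin{proof}
The statements on regularity are clear from \eqref{eq:pH} and \eqref{eq:miura}. For the identity we work over the function field of $Y$. We treat $q_j$ as a marked point $a$ with trivial data and $x_a=q_j$. In the oper frame, $\delta A=\delta v\,dx$ is regular at all unmarked points. Thus $\hat\omega=\sum_a\omega_a$, where
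\[
\omega_a(\delta_1,\delta_2)=\res_a(w_1,\delta_2A),\qquad\nabla w_i=\delta_iA .
\]

First we show that $\omega_a$ does not change under $A'=b\cdot A$ with $b\in N$. Put $\nu_i=\delta_ib\,b^{-1}\in\fn$, so that $w_i'=\Ad_bw_i-\nu_i$ by \eqref{eq:gauge}. Both $\delta_iA$ and $\delta_iA'$ have values in $\fb$, and $(\fn,\fb)=0$. Hence
\begin{align*}
\res_a(w_1',\delta_2A')&=\res_a(\Ad_bw_1,\ \Ad_b\delta_2A-\nabla'\nu_2)\\
&=\res_a(w_1,\delta_2A)+\res_a(\Ad_b\delta_1A,\nu_2)=\res_a(w_1,\delta_2A).
\end{align*}

So we may compute $\omega_a$ in the frame \eqref{eq:miura}. Write $u_a=d\phi$ with
\[
\phi=Q+R_\ft\log\zeta-\log\tau=Q+(R_\ft-\mu)\log\zeta+\sum_{k\ge0}\phi_k\zeta^k .
\]
Only derivatives of $\phi_0$ will occur. In this frame $\delta A=d\,\delta\phi$ has values in $\ft$. With $b=\tau b_-$, a primitive is $\Ad_b(\delta Q+R\,\delta\zeta/\zeta)-\delta b\,b^{-1}$. It lies in $\fb_-$, and its $\ft$-component is $\delta\phi$. Therefore
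\[
\omega_a(\delta_1,\delta_2)=\res_a(\delta_1\phi,\,d\,\delta_2\phi).
\]

Let $\tilde\delta$ be the derivative at fixed $\zeta$, so that $\delta\phi=\tilde\delta\phi-\delta(x_a)\phi_x$. The form $dx$ does not depend on the parameters at fixed $\zeta$. By Lemma \ref{lem:miura},
\[
\res_a(\phi_x,\,d\,\tilde\delta\phi)=\delta\big(\tfrac12\res_a(\phi_x,\phi_x)\,dx\big)=\delta\big(\res_aV\,dx\big).
\]
Also $\res_a(\phi_x,d\phi_x)=0$, and $\tilde\delta\phi=\sum\delta Q_k\,\zeta^{-k}+\sum\delta\phi_k\,\zeta^k$. Expanding, we obtain
\[
\omega_a=d\big(\res_aV\,dx\big)\wedge dx_a-\sum_{k\ge1}\frac ke\,(d\phi_k\wedge dQ_k).
\]
Finally $\frac ke\phi_k=\res_a\zeta^{-k}u_a$. So the sum over $a\in S$ is $d\big(\sum H_l\,dt_l\big)$, and the point $q_j$ contributes $dp_j\wedge dq_j$.
\end{proof}

\section{Construction of the Darboux charts}\label{s:charts}

In Section \ref{ss:glue} we glue local deformations of an oper frame, at the cost of new apparent singularities. In Sections \ref{ss:marked} and \ref{ss:vary} we construct enough local deformations at the marked points. The proof of Theorem \ref{thm:main} is completed in Section \ref{ss:proof}.

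Fix a point $y_0\in\hM$ over $t_0$. Let $Y$ be an affine \'etale neighborhood of $y_0$, with chosen model frames along $S$. By Theorem \ref{thm:ar} there is an oper frame $h^0$ at $y_0$. \'Etale locally, each apparent singularity of $h^0$ lies on a section with constant $x$. We add these sections to $S$, with trivial data. This changes neither $\hM$ nor the $H_l$. Thus $h^0$ is regular on $U=C_{t_0}\setminus S$. We write $K_b$ for the field of formal Laurent series at a point $b$ of $C_{t_0}$.

\subsection{Creating apparent singularities}\label{ss:glue}

Let $\cO$ be a formal power series ring with a morphism $\Spec\cO\to Y$ centered at $y_0$. A \emph{formal manifold} with tangent space $\Theta$ is a functor on Artinian local $\cO$-algebras isomorphic to $\cR\mapsto\Theta\otimes\mathfrak m_\cR$. The space $\Theta$ may have infinite dimension. Induction on the length of $\cR$ gives the implicit function theorem: an equation with surjective differential defines a formal manifold, whose tangent space is the kernel. By Lemma \ref{lem:U}, the oper frames lifting $h^0$ over an open subset of $U$, or over $K_b$, form a formal manifold with tangent space $\cU$.

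\begin{Def}
A \emph{bounded family} at $a\in S$ is a formal manifold with a morphism to the oper frames lifting $h^0$ over $K_a$, such that:
\begin{itemize}
\item the pole orders of these frames are bounded independently of $\cR$;
\item the image $\Theta_a\subset\cU(K_a)\cong\fs_-((z))$ of the differential contains $z^m\fs_-[[z]]$ for some $m$.
\end{itemize}
Given a bounded family at each $a\in S$, let $\iota$ be the index $\dim\ker-\dim\operatorname{coker}$ of
\[
\cU(\C[U])\longrightarrow\bigoplus_{a\in S}\cU(K_a)/\Theta_a .
\]
\end{Def}

Both dimensions are finite by Riemann--Roch. After passing to a submanifold, we may assume that the tangent space of the family is $\Theta_a$ itself.

Choose a point $o\in U$ and extend it to a section with constant $x$. Choose a horizontal formal frame along $o$ in which the reduction given by $h^0$ has the value $B\in G/B$ at $o$. For integers $k$ and $m$, let $X\to Y$ be the scheme of tuples
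\[
(y,\ g,\ D_1,\dots,D_r,\ h).
\]
Here $g\in N$, each $D_i$ is an effective divisor of degree $k$ on the curve over $y$, disjoint from $S$, and $h$ is an oper frame at $y$ with poles bounded by $m(S+o+\sum D_i)$. Poles are measured in $\operatorname{Hom}(\fg_E,\fg)$. Since $G$ is closed in $\operatorname{End}\fg$, being an oper frame is a closed condition on such a section, and $X$ is of finite type. Let $X^\circ\subset X$ be the open set where $o+\sum D_i$ is reduced. Let $w_0$ be the longest element of the Weyl group.

\begin{Prop}\label{prop:glue}
Suppose that a bounded family is given at each $a\in S$. For suitable $k$ and $m$, and for $M=rk+\iota$, there is a $Y$-morphism $\Spec\cO[[s_1,\dots,s_M]]\to X$ with the following properties.
\begin{enumerate}
\item The frame $h$ lifts $h^0$, and its expansion at each $a\in S$ belongs to the given family.
\item The restriction to the closed fiber $\Spec\C[[s]]$ has injective differential at the origin, and it sends the generic point into $X^\circ$.
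\item At each point sent into $X^\circ$, the points of the $D_i$ are simple apparent singularities, and the $B$-reduction given by $h$ has the value $gw_0B$ at $o$. In particular, $h$ determines $g$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{The local family at $o$.} Put $z=x-x(o)$. Near $o$ the reduction given by $h^0$ is $b^0(z)B$ with $b^0\in N_-(\C[[z]])$. We have $(b^0)^{-1}db^0=\sum c_i^0f_i\,dz$ with $c_i^0(0)\neq0$. Consider the lifts $b\in N_-(\cR((z)))$ of $b^0$ such that
\begin{equation}\label{eq:cluster}
b^{-1}db=\sum_ic_if_i\,dz,\qquad c_i\in z^{-k}\cR[[z]] .
\end{equation}
The differential of this condition is
\[
\nabla=d+\ad\big(\textstyle\sum c_i^0f_i\big)dz\colon\ \fn_-((z))\longrightarrow\fn_-((z))\,dz\big/z^{-k}\fg_{-1}[[z]]\,dz .
\]
On $\fn_-((z))$ the operator $\nabla$ is conjugate to $d$, so its cokernel has dimension $\dim N$. Since $[f,\fg_{-j}]=\fg_{-j-1}$ for $j\ge1$, induction on the degree shows that $\fg_{-1}((z))\,dz$ maps onto this cokernel. Hence the differential is surjective for $k\ge k_0$, say. The solutions then form a formal manifold with tangent space
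\[
\Theta^k=\{w\in\fn_-((z)):\nabla w\in z^{-k}\fg_{-1}[[z]]\,dz\},\qquad\dim\Theta^k/\Theta^0=rk-\dim N .
\]
Under the correspondence between reductions and oper frames, $\Theta^0=\cU(\C[[z]])$ and $\bigcup_k\Theta^k=\cU(K_o)$. Our local family at $o$ consists of the pairs $(g,b)$, where $g\in N(\cR)$ lifts $1$. Such a pair gives the oper frame with reduction $gbB$.

\emph{Gluing.} We require an oper frame on $U\setminus o$ to agree with a member of the local family at each point of $S\cup\{o\}$. The differential of this condition is
\[
\Phi\colon\cU(\C[U\setminus o])\oplus\bigoplus_{a\in S}\Theta_a\oplus(\Theta^k\oplus\fn)\longrightarrow\bigoplus_{a\in S}\cU(K_a)\oplus\cU(K_o).
\]
If we replace $\Theta^k\oplus\fn$ by $\Theta^0$, the map has finite-dimensional cokernel and index $\iota$. If we replace it by $\cU(K_o)$, the map is surjective, because $C_{t_0}\setminus o$ is affine. After increasing $k_0$, the map is therefore surjective already with $\Theta^{k_0}$. Take $k>\max(k_0,1)$. Then $\Phi$ is surjective and
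\[
\dim\ker\Phi=\iota+(rk-\dim N)+\dim N=M .
\]
So the solutions are pro-represented by $\cO[[s_1,\dots,s_M]]$.

By Weierstrass preparation, $z^kc_i$ is a unit times a monic polynomial $W_i$ of degree $k$ which lifts $z^k$. Let $D_i$ be the divisor $W_i=0$ near $o$. In a representation of $G$ write $b=\sum b_j$, where $b_j$ lowers the degree by $j$. Then
\begin{equation}\label{eq:iter}
b_0=1,\qquad db_j=b_{j-1}\sum c_if_i\,dz,
\end{equation}
so $b_j$ has a pole of order at most $j(k-1)$. By the form of the Drinfeld--Sokolov transformation, the poles of $h$ near $o$ are bounded by a fixed multiple of $o+\sum D_i$. They are bounded along $S$ by hypothesis. For large $m$ we thus obtain compatible points of $X$ over all Artinian quotients of $\cO[[s]]$. This is the required morphism, and (1) holds.

\emph{Proof of} (2). An element of $\ker\Phi$ is determined by the variations of $h$ and $g$, so the differential is injective. Choose distinct nonzero numbers $\beta_1,\dots,\beta_r$. There is $w\in\Theta^k$ with
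\[
\nabla w\equiv z^{-k}\sum\beta_ic_i^0(0)f_i\,dz\pmod{z^{-k_0}\fg_{-1}[[z]]\,dz}.
\]
By the choice of $k_0$, some element of $\ker\Phi$ has its $\Theta^k$-component in $w+\Theta^{k_0}$. Along an arc with this tangent vector,
\[
W_i\equiv z^k+\epsilon\beta_i\pmod{\epsilon z,\ \epsilon^2}.
\]
These are distinct Eisenstein polynomials over $\C[[\epsilon]]$. So the discriminant of $zW_1\cdots W_r$ is a nonzero element of $\C[[s]]$.

\emph{Proof of} (3). The frame $gb$ is regular at the roots of the $W_i$, since $z\ne0$ there. By \eqref{eq:cluster} these roots are simple apparent singularities. At $z=0$ we have $\sum c_if_i=z^{-k}(f'+O(z))$, where $f'\in\fg_{-1}$ is a principal nilpotent element. By \eqref{eq:iter},
\[
b_j=\frac{z^{j(1-k)}}{j!\,(1-k)^j}\big(f'^{\,j}+O(z)\big).
\]
Apply $b$ to a highest weight vector of weight $2\rho$. The term with the largest $j$ dominates, and it is a nonzero lowest weight vector. So $bB$ has the value $w_0B$ at $z=0$.
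\end{proof}

\subsection{Oper frames at a marked point}\label{ss:marked}

In this subsection $t=t_0$. Fix $a\in S$. Trivialize the $B$-reduction given by $h^0$ over $\C[[\zeta]]$, so that $\zeta\mapsto\xi\zeta$ acts by a constant element of $B$. Transport $\cP$, $J$ and $\bO_a$ to this frame. The connection matrix $A^0$ is congruent modulo $\fb$ to a form $c=\sum c_if_i\,dx$. Let $Z_a\subset\bO_a$ be the reduced subvariety of polar parts which are congruent modulo $\fb$ to the polar part of $c$.

\begin{Lem}\label{lem:coiso}
Every component of $Z_a$ has codimension at most $\frac12\dim\bO_a$.
\end{Lem}

\begin{proof}
By \cite[Theorem 1.5.7]{CG}, for a Hamiltonian action of a solvable algebraic group on a symplectic variety, the preimage of a coadjoint orbit under the moment map is coisotropic. The group $\cP\cap N(\C[[\zeta]])$ acts on $\bO_a$ through a unipotent quotient. Its moment map is the polar part modulo $\fb$. The polar part of $c$ vanishes on $[\fn,\fn]$, so it is a coadjoint orbit consisting of one point. Hence $Z_a$ is coisotropic.
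\end{proof}

Let $\cG_a$ be the scheme of those $g\in\cP$ for which $g\cdot A^0\equiv c$ modulo $\fb$ and the polar part of $g\cdot A^0$ lies in $Z_a$. By Lemma \ref{lem:J}(3), it is an affine bundle over the preimage of $Z_a$ in the variety $\cP/J$. The fiber is modeled on the regular equivariant $\fb$-valued forms. By Drinfeld--Sokolov reduction, each point of $\cG_a$ gives an oper frame over $K_a$, with uniformly bounded poles.

If $Z_a$ is smooth at the polar part of $A^0$, the formal neighborhood of $1\in\cG_a$ is a formal manifold. It is a bounded family. Indeed, an element $w\in\cU(K_a)$ of high order lies in $\fj$, and $\nabla w$ has values in $\fb$.

\begin{Lem}\label{lem:index}
Suppose that each $Z_a$ is smooth at the polar part of $A^0$. Then these bounded families have index $\iota\ge-n$.
\end{Lem}

\begin{proof}
Let $\fp'\subset\fp$ consist of those $w$ for which the polar part of $\nabla w$ is tangent to $Z_a$. It has codimension $\codim Z_a$ in $\fp$, and it contains $\fp\cap\fn((\zeta))$. By Lemma \ref{lem:J}(2), the sequence
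\[
0\to\Theta_a\to\fp'/(\fp\cap\fn((\zeta)))\xrightarrow{\ \nabla\ }\big((\fg/\fb)_E\otimes\Omega\big)^\wedge_a\to0
\]
is exact, where the last term is the equivariant completed stalk. It is a subsequence of \eqref{eq:U} for $F=K_a$, and \eqref{eq:U} is also exact for $F=\C[U]$. The index is additive. For a vector bundle with its completed stalks it is the Euler characteristic. Hence
\[
\iota=\chi(\fg_E)-\chi(\fn_E)-\sum_a\codim Z_a-\chi\big((\fg/\fb)_E\otimes\Omega\big).
\]
The second and fourth terms cancel by Serre duality. Now apply Lemma \ref{lem:coiso} and \eqref{eq:dim}.
\end{proof}

For $g\in\cG_a$, let $\tau$ be the factor of the corresponding oper frame given by Lemma \ref{lem:miura}. Its order is determined by finitely many lowest weight matrix coefficients of the frame. These are nonzero Laurent series whose coefficients are regular functions on $\cG_a$.

\begin{Def}
A point $g\in\cG_a$ is \emph{good} if it lies over a smooth point of $Z_a$ and, in case $Q_a\ne0$, the order of $\tau$ is constant near $g$. The frame $h^0$ is good if $1\in\cG_a$ is good for every $a\in S$.
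\end{Def}

The good points form a dense open set, and goodness depends only on $g$ modulo a fixed power $\zeta^{m_0}$. A point with trivial data is always good.

\begin{Lem}\label{lem:good}
The connection $y_0$ has a good oper frame.
\end{Lem}

\begin{proof}
For each $a$, choose an arc $g_a\in\cG_a(\C[[\epsilon]])$ starting at $1$ whose generic point is good. Let $\cO=\C[[\epsilon]]$, mapped to the point $y_0$. Consider the elements $g\in g_aJ$ with
\[
g\cdot A^0-g_a\cdot A^0\in\zeta^{m_0}\fb[[\zeta]]\,d\zeta .
\]
By Lemma \ref{lem:J}(3), they form a bounded family over $\cO$ and satisfy $g\equiv g_a$ modulo $\zeta^{m_0}$. Apply Proposition \ref{prop:glue} and put $s=0$. We obtain an oper frame of $y_0$ over $\C((\epsilon))$ which is good at all points of $S$. Its other singular points carry trivial data.

The curve, the connection and the model frames are defined over a countable algebraically closed subfield of $\C$. Over this subfield, an algebraic closure of $\C((\epsilon))$ is isomorphic to $\C$. Such an isomorphism takes our frame to a good oper frame over $\C$.
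\end{proof}

We replace $h^0$ by a good frame, and enlarge $S$ as before.

\subsection{Varying the irregular type}\label{ss:vary}

Now let $\cO$ be the completed local ring of $Y$ at $y_0$.

\begin{Lem}\label{lem:vary}
The formal neighborhood of $1\in\cG_a$ extends to a bounded family over $\cO$ with the same tangent space. If $Q_a\ne0$, all its members have constant order.
\end{Lem}

\begin{proof}
If $Q_a=0$, neither the model nor $dx$ depends on $t$, and we take the constant extension. Suppose that $Q_a\ne0$. Let $\mathcal Z$ be the functor of pairs $(t,h)$ lifting $(t_0,h^0)$, where $h\in G(\cR((\zeta)))$ is an oper frame of $A_a(t)$ of constant order. We do not require $h$ to descend to $\cR((z))$. We prove three facts about $\mathcal Z$.

\emph{The poles are bounded.} Write $h=b_+\tau b_-$. Let $y_\alpha$ be the coordinate of $b_-$ along the root $-\alpha$. By \eqref{eq:miura}, the form $\alpha(A_\ft)y_\alpha-dy_\alpha$ is a differential polynomial in $\tau$, $A_a$ and the coordinates of smaller height. If $\alpha(Q)\ne0$, then $\alpha(A_\ft)$ has a pole of order at least two with invertible leading coefficient. If $\alpha(Q)=0$, then $\alpha(A_\ft)=\alpha(R_\ft)\,d\zeta/\zeta$, and $\alpha(R_\ft)$ is not a nonzero integer. In both cases induction on the height bounds the pole of $y_\alpha$. Finally, $b_+$ is a differential polynomial in $u_a$.

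\emph{The map $\theta\colon h(\zeta)\mapsto h(\xi\zeta)\gamma$ preserves $\mathcal Z$.} It preserves oper frames by (F1), so we must show that $h\gamma$ has constant order. By \eqref{eq:levi}, the group $\gamma B_-\gamma^{-1}$ contains $B_-\cap L$. Hence $\gamma\in\dot wB_-$ for a Weyl group element $w$. A minimal gallery from $B_-$ to $wB_-w^{-1}$ crosses no wall of $L$, and $A_a$ has values in each Borel subalgebra of the gallery. By induction along the gallery, it is enough to show that $h\dot s_i$ has constant order when $s_i$ is a simple reflection with $\alpha_i(Q)\ne0$.

Put $y=y_{\alpha_i}$. The $f_i$-component of \eqref{eq:miura} is
\[
\alpha_i(A_\ft)\,y-dy=\alpha_i(\tau)\,dx .
\]
Comparing the terms of lowest order, we see that $y$ is a power of $\zeta$ times a unit of $\cR[[\zeta]]$. A computation in $\mathrm{SL}_2$ shows that the $T$-factor of $h\dot s_i$ is $\tau\,\check\alpha_i(y)^{-1}$ up to a constant. So $h\dot s_i$ has constant order.

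\emph{Each $\partial/\partial t_l$ lifts to $\mathcal Z$.} An oper frame is equivalent to an element $b=\tau b_-\in B_-$ such that $b\cdot A_a-f\,dx$ has values in $\ft$. Write $b=b'b_L$, with $b_L\in B_-\cap L$ and $b'$ in the unipotent radical of the parabolic subgroup $LB_-$. Let $f_L$ be the component of $f$ in $\operatorname{Lie}L$. The condition on $b_L$ is that $b_L\cdot A_a-f_L\,dx$ has values in $\ft$. It does not involve $Q$, which is central in $\operatorname{Lie}L$. Given $b_L$, there is exactly one admissible $b'$, because $\nabla$ is bijective on Laurent series with values in each graded piece of the nilradical. So we can vary $t$ while keeping $b_L$ fixed. This keeps $\tau$ fixed, and defines the lift.

The functor $\mathcal Z$ is defined by equations on coefficients, so it is pro-representable, and a vector field on it has a formal flow. Average the lift of $\partial/\partial t_l$ over the finite group generated by $\theta$. The flow of the averaged field commutes with $\theta$, so it preserves the frames which descend to $\cR((z))$.

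Since $h^0$ is good and $\cG_a$ is reduced, the formal neighborhood of $1\in\cG_a$ maps to the fiber of $\mathcal Z$ over $t_0$. Apply the averaged flows one after another, for the times $t_l-t_l(y_0)\in\mathfrak m_\cR$. This gives the required family.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

Apply Proposition \ref{prop:glue} to the families of Lemma \ref{lem:vary}. By Lemma \ref{lem:index},
\[
M\ge rk-n .
\]
Let $X_1$ and $X_0$ be the reduced closures in $X$ of the images of $\Spec\cO[[s]]$ and $\Spec\C[[s]]$. Near the image of the closed point, the frames in $X_1$ have constant order at each $a$ with $Q_a\ne0$. Indeed, this means that some regular functions vanish and some others do not. By Proposition \ref{prop:glue}(3) and Section \ref{ss:oper}, the $D_i$ consist of simple apparent singularities at all points of $X_1\cap X^\circ$.

On a dense open subset of $X_0$, the frame $h$ determines $g$. By Lemma \ref{lem:rigid}, the map $(D_1,\dots,D_r)$ has finite fibers on this subset. So every function on $X_0$ is algebraic over the field generated by the $rk$ coefficients of the polynomials $W_i$. After pulling back to the fraction field of $\C[[s]]$, its differential lies in the span of the differentials of these coefficients. By Proposition \ref{prop:glue}(2), this span has dimension $M$. Thus some $M\times M$ minor of the Jacobian matrix of the coefficients with respect to $s$ is nonzero in $\C[[s]]$. The discriminant of $zW_1\cdots W_r$ is also nonzero in $\C[[s]]$.

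The ring $\cO[[s]]$ is the completed local ring of $Y\times\mathbb A^M$ at $(y_0,0)$, and $X_1$ is of finite type over $Y$. By Artin approximation \cite[Theorem 1.10]{Art}, there are an \'etale neighborhood $Y'$ of $(y_0,0)$ and a $Y$-morphism $Y'\to X_1$ which agrees with the formal one to any prescribed order. Shrink $Y'$ so that the frames have constant order as above. If the order of approximation is large, the minor and the discriminant do not vanish identically near the base point on the fiber of $Y'$ over $y_0$. Choose a point $y'$ of this fiber at which neither vanishes.

After passing to an \'etale neighborhood of $y'$, the divisor $\sum D_i$ is a sum of sections $q_1,\dots,q_{rk}$. They are disjoint from one another, from $o$ and from $S$. Put $n'=rk-M\le n$. We may number the sections so that $q_{n'+1},\dots,q_{rk}$ are coordinates at $y'$ on the fiber of $Y'\to Y$. The equations
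\[
q_j=q_j(y')\qquad(j>n')
\]
define a subvariety $Y''$ which is \'etale over $Y$ near $y'$. By Theorem \ref{thm:form}, the $H_l$ are regular on $Y''$ and
\[
\hat\omega=\sum_{j=1}^{n'}dp_j\wedge dq_j+\sum_ldH_l\wedge dt_l .
\]
By Proposition \ref{prop:moduli}, this form is nondegenerate on the fibers over $\cT$, which have dimension $2n$. Hence $n'=n$, and the $dq_j$ and $dp_j$ form a basis of the vertical cotangent space at every point. So $Y''$ is the required neighborhood. \qed

\subsection{Hamiltonian systems}

\begin{Cor}\label{cor:ham}
In each chart of Theorem \ref{thm:main},
\[
\delta_l^{\rm IMD}=\frac{\partial}{\partial t_l}-\sum_{j=1}^n\left(\frac{\partial H_l}{\partial p_j}\frac{\partial}{\partial q_j}-\frac{\partial H_l}{\partial q_j}\frac{\partial}{\partial p_j}\right).
\]
The Hamiltonians commute, in the sense that
\[
\frac{\partial H_{l'}}{\partial t_l}-\frac{\partial H_l}{\partial t_{l'}}=\sum_{j=1}^n\left(\frac{\partial H_l}{\partial p_j}\frac{\partial H_{l'}}{\partial q_j}-\frac{\partial H_l}{\partial q_j}\frac{\partial H_{l'}}{\partial p_j}\right).
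\]
\end{Cor}

\begin{proof}
The field $\delta=\delta_l^{\rm IMD}$ lies in the kernel of $\hat\omega$. Therefore
\[
\sum_j\big(\delta(p_j)\,dq_j-\delta(q_j)\,dp_j\big)+\sum_{l'}\delta(H_{l'})\,dt_{l'}=dH_l .
\]
Compare the coefficients of $dq_j$, $dp_j$ and $dt_{l'}$.
\end{proof}

\section{Examples}\label{s:ex}

In this section $G=\mathrm{PGL}_2$, with the trace form. Write $Q_a=\operatorname{diag}(\vartheta_a,-\vartheta_a)$ and $u_a=\operatorname{diag}(\upsilon_a,-\upsilon_a)\,dx$. Then $\upsilon_a$ is a formal solution of $\upsilon'+\upsilon^2=V$, and
\begin{equation}\label{eq:rk2}
H_l=\sum_{a\in S}\res_a\Big(\frac{\partial x_a}{\partial t_l}\,V-2\,\frac{\partial\vartheta_a}{\partial t_l}\,\upsilon_a\Big)dx .
\end{equation}

\subsection{The normal form of Diarra--Loray}

The connections in \cite{Ko} have matrices
\[
\begin{pmatrix}0&1/P\\c_0&d_0\end{pmatrix}dx
\]
on $\mathbb P^1$, with $P$, $c_0$, $d_0$ rational. The trace part does not contribute to $\hat\omega$, since its variation has no residues and so is exact. The projectivization has an oper frame with
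\[
V=\frac{c_0}P+\frac{\varphi^2}4+\frac{\varphi'}2,\qquad\varphi=d_0+\frac{P'}P .
\]
Our $p_j$ differs from the coordinate $\eta_j$ of \cite{Ko} by a function of the $q_i$ and the deformation parameters. Theorem \ref{thm:form} and \eqref{eq:rk2} give $\hat\omega$ exactly, and they allow the ramified poles to move. The residues enter our Hamiltonians with the sign opposite to the one printed in \cite{Ko}. The next example checks our sign.

\subsection{The first Painlev\'e equation}

Let $S=\{\infty\}\subset\mathbb P^1$ and $\vartheta=\frac45x^{5/2}+tx^{1/2}$. Here $n=1$. The usual chart is
\[
V=4x^3+2tx+2H+\frac{3}{4(x-q)^2}+\frac p{x-q},\qquad H=\frac{p^2}2-2q^3-tq .
\]
The coefficient of $x^{-3/2}$ in $\upsilon$ is $H/2$, so \eqref{eq:rk2} equals $H$. Corollary \ref{cor:ham} gives $\ddot q=6q^2+t$.

The equation $y''=V_0y$ with $V_0=4x^3+2tx+2H$ is irreducible and has the same formal type. Its oper frames are given by the cyclic vectors $\alpha y+\beta y'$, where $\alpha$ and $\beta$ are coprime polynomials. Their apparent singularities, with multiplicity, are the zeros of
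\[
\alpha^2-\beta^2V_0+\alpha\beta'-\alpha'\beta .
\]
This polynomial has degree $\max(2\deg\alpha,\,2\deg\beta+3)$, which is never $1$. So no oper frame of this connection has a single simple apparent singularity and no other. Hence the constant singularities cannot be omitted from Theorem \ref{thm:main}.

\subsection{Holomorphic connections}

Fix a curve of genus at least $3$, with trivial formal data. The moduli space of $\mathrm{SL}_2$-connections on stable bundles is an affine bundle over the moduli space $\mathcal N$ of stable rank two bundles with trivial determinant. It is \'etale over $\hM$.

Suppose that an oper frame existed over a Zariski open substack of $\hM$ meeting its image. Pull the frame back along a general rational section of the affine bundle. The universal $\mathbb P^1$-bundle then has a section over a nonempty open subset of $\mathcal N$, so it is the projectivization of a vector bundle there. The determinant of this bundle is constant along $\mathcal N$, because $\mathcal N$ is unirational. After a twist we obtain a Poincar\'e bundle over a nonempty open subset of $\mathcal N$. By a theorem of Ramanan \cite{Ra}, no such bundle exists. Hence the \'etale topology is necessary in Theorem \ref{thm:main}.

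\end{document}
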